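\documentclass[11pt]{amsart}
\usepackage[left=2.5cm,top=2.5cm,right=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}
\title[Global bifurcation diagrams and the number of solutions]{Global bifurcation diagrams and the number of solutions of Yamabe-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive solutions of $-\Delta_g u+\lambda u=\lambda u^q$ which are constant on the level sets of an isoparametric function, on the round sphere and on other manifolds of positive Ricci curvature. Bifurcation theory gives two solutions for each positive invariant eigenvalue below $(q-1)\lambda$, and Petean conjectured that on the sphere there are no other nonconstant radial solutions. We prove this up to a number of solutions bounded independently of $\lambda$, in every dimension and for every subcritical exponent. On $\Sp^2$ we find the exact number of radial solutions for all large $\lambda$, and the complete diagram of all but finitely many branches. This applies to constant scalar curvature metrics on $\Sp^2\times\Sp^2$.
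\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\geq2$. Given $\lambda>0$ and $q>1$, we are interested in the positive solutions of the {\it Yamabe type} equation
\begin{equation}\label{equation}
-\Delta_g u+\lambda u=\lambda u^q .
\end{equation}
If $n\geq 3$, the scalar curvature $s_g$ is constant, $q=\frac{n+2}{n-2}$ and $\lambda=\frac{n-2}{4(n-1)}s_g$, the solutions give the metrics of constant scalar curvature conformal to $g$. Smaller exponents appear when $M$ is a factor of a Riemannian product and the conformal factor is a function on $M$.

When the solution is not unique, a complete list is rarely available. The classical example is $\Sp^n\times\Sp^1$, solved by O. Kobayashi \cite{Kobayashi} and R. Schoen \cite{Schoen}, where the problem reduces to an autonomous ordinary differential equation. If the circle is replaced by a sphere, the equation for radial functions is singular and not autonomous, and bifurcation theory has been used to bound the number of its solutions from below. In this article we obtain the matching upper bounds.

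\medskip

A function $f$ on $M$ is {\it isoparametric} if $|\nabla f|^2$ and $\Delta f$ are smooth functions of $f$. Its critical set consists of two {\it focal submanifolds} $M_1$, $M_2$, and the other level sets are tubes around them \cite{Wang}. We write $m_i+1$ for the codimension of $M_i$. We assume that $f$ is {\it proper}, that is $m_i\geq1$, and that $m_1\geq m_2$. Let $D$ be the distance from $M_1$ to $M_2$, and let
$$q_f=\frac{m_1+3}{m_1-1}\quad(q_f=\infty\text{ if }m_1=1),\qquad \gamma=1-\frac{m_2}{m_1}\in[0,1).$$
For a Cartan-M\"unzner polynomial of degree $d$ on the round sphere, $D=\pi/d$ and $m_1,m_2$ are the multiplicities of the principal curvatures. Radial functions on $\Sp^n$ correspond to $D=\pi$ and $m_1=m_2=n-1$.

Functions which are constant on the level sets of $f$ are called {\it $f$-invariant}. Eigenvalues, Morse indices and degeneracy always refer to the space of $f$-invariant functions. Let $0=\mu_0<\mu_1<\cdots$ be the eigenvalues of $-\Delta_g$, and for $k\geq1$ let $\lambda_k=\mu_k/(q-1)$. We denote by $\cS_k(\lambda)$ the set of positive $f$-invariant solutions of Equation (\ref{equation}) which take the value $1$ on exactly $k$ level sets. It is the union of $\cS_k^+(\lambda)$ and $\cS_k^-(\lambda)$, according to the sign of $u-1$ on $M_1$. Then $N(\lambda)=\sum_{k\geq1}\#\cS_k(\lambda)$ is the number of nonconstant positive $f$-invariant solutions.

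The following result is due to A. Betancourt de la Parra, J. Julio-Batalla and J. Petean \cite{BJP}. Earlier versions on spheres were obtained by Q. Jin, Y.Y. Li and H. Xu \cite{JLX}, and by G. Henry and J. Petean \cite{HP}. It is stated in \cite{BJP} for $n\geq3$, and the case $n=2$ follows by taking the product with a circle.

\begin{theorem}\label{Known}
Let $1<q<q_f$. There is $\lambda_0>0$ such that $N(\lambda)=0$ for $\lambda<\lambda_0$. For each $k\geq 1$ a connected set of solutions bifurcates from $(1,\lambda_k)$, and it meets $\cS_k(\lambda)$ for every $\lambda>\lambda_k$.
\end{theorem}

In the introduction of \cite{Petean}, J. Petean described a list of radial solutions on the sphere and conjectured that it is complete, with the conformal classes of products on $\Sp^2\times\Sp^2$ as the main example. In our notation the list has one element in each $\cS_k^\pm(\lambda)$ with $\lambda_k<\lambda$, so the prediction is
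\begin{equation}\label{Conjecture}
N(\lambda)=2\,\#\{k\geq1:\lambda_k<\lambda\}.
\end{equation}
S. Bernab\'e Catal\'an and J. Petean \cite{BP} later proved that the even bifurcation points are transcritical, and that the corresponding branches turn at degenerate solutions. So (\ref{Conjecture}) fails immediately to the left of each $\lambda_{2j}$. This left open how often a branch can turn, whether there are secondary bifurcations or solutions outside the branches, and how far (\ref{Conjecture}) is from the truth. Later work, such as \cite{BD,Stefaniak}, also concerns existence, and we know of no earlier upper bound for the growth of $N(\lambda)$.

\medskip

It is convenient to use the parameter
$$T=T(\lambda)=D\sqrt{(q-1)\lambda},$$
for which $T(\lambda_k)=k\pi+O(1)$. Our first result is the following.

\begin{theorem}\label{Uniqueness}
Assume that $(M,g)$ has positive Ricci curvature, $f$ is a proper isoparametric function and $1<q<q_f$. There is a constant $C$ such that for all $k\geq1$ and $\lambda>0$:

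A. If $k\pi\leq T-CT^\gamma$, then each of $\cS_k^+(\lambda)$ and $\cS_k^-(\lambda)$ has exactly one element. These two solutions are nondegenerate, have Morse index $k$, and lie on the branch which bifurcates from $(1,\lambda_k)$.

B. If $k\pi\geq T+C$, then $\cS_k(\lambda)$ is empty.
\end{theorem}

When $m_1=m_2$ only a bounded number of values of $k$ is left, and we can control those too.

\begin{theorem}\label{Count}
Assume in addition that $m_1=m_2$. Then $\#\cS_k(\lambda)$ is bounded independently of $k$ and $\lambda$. Consequently the number of degenerate solutions is bounded independently of $\lambda$, and
$$N(\lambda)=2\,\#\{k\geq 1:\lambda_k<\lambda\}+O(1)=\frac{2D}{\pi}\sqrt{(q-1)\lambda}+O(1).$$
\end{theorem}

So (\ref{Conjecture}) holds on $\Sp^n$ up to a bounded error, for every $n\geq2$ and every subcritical $q$. When both focal submanifolds have codimension two we obtain the exact diagram.

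\begin{theorem}\label{Diagram}
Assume that $(M,g)$ has positive Ricci curvature, $m_1=m_2=1$ and $q>1$. For every sufficiently large $k$, the pairs $(u,\lambda)$ with $u\in\cS_k(\lambda)$, together with $(1,\lambda_k)$, form a single smooth curve. Along this curve $\lambda$ tends to infinity at both ends and has exactly one critical point. This point is a nondegenerate minimum, with value $\lambda_k^*\leq\lambda_k$, and $T(\lambda_k)-T(\lambda_k^*)\to0$. All the other nonconstant solutions on the curve are nondegenerate.

For radial functions on $\Sp^2$ we have $\lambda_k^*=\lambda_k$ if $k$ is odd, while for even $k\to\infty$
\begin{equation}\label{Width}
\lambda_k-\lambda_k^*\sim\frac{q}{(q-1)(q+3)}\,\frac{k}{\log k}.
\end{equation}
\end{theorem}

On $\Sp^2$ we have $\lambda_k=k(k+1)/(q-1)$. Theorems \ref{Uniqueness} and \ref{Diagram} then give:

\begin{corollary}\label{Exact}
Let $q>1$, let $k$ be sufficiently large and let $\lambda_k<\lambda\leq\lambda_{k+1}$. The number of nonconstant positive radial solutions of Equation (\ref{equation}) on $\Sp^2$ is
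$$N(\lambda)=\begin{cases}2k+2&\text{if $k$ is odd and }\lambda_{k+1}^*<\lambda<\lambda_{k+1},\\ 2k+1&\text{if $k$ is odd and }\lambda\in\{\lambda_{k+1}^*,\lambda_{k+1}\},\\ 2k&\text{otherwise.}\end{cases}$$
In particular (\ref{Conjecture}) is true outside a set of values of $\lambda$ of density zero.
\end{corollary}

Take $q=3$ and $\lambda=(1+\delta^{-1})/3$. For all small $\delta$, the corollary counts the unit volume metrics of constant scalar curvature conformal to $(\Sp^2\times\Sp^2,g_0+\delta g_0)$ whose conformal factor is a nonconstant function on the first sphere, radial about a fixed axis.

\begin{remark}
The constants come from compactness arguments and are not explicit. So Corollary \ref{Exact} leaves a bounded range of $\lambda$ undecided. When $m_1\neq m_2$ we do not bound $\#\cS_k(\lambda)$ for the $O(T^\gamma)$ values of $k$ omitted in Theorem \ref{Uniqueness}.
\end{remark}

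After rescaling, the equation describes an oscillator with slowly varying friction. Solutions with many layers or oscillations have been constructed for such problems, for instance by C. Bandle and J. Wei \cite{BW}, and by P. Felmer, S. Mart\'inez and K. Tanaka \cite{FMT} using adiabatic invariants. We will not need to locate the layers. We show that every solution in the range of Theorem \ref{Uniqueness}.A is nondegenerate with Morse index $k$, and then count by degree theory, as is often done in singular perturbation problems. Large oscillations are handled one at a time with the theorem of M. K. Kwong \cite{Kwong}, whose relevance was anticipated in \cite{Petean}. For the others, the monotonicity of the period dominates the effect of the friction up to an integrable error.

In Section 2 we discuss the ordinary differential equation, and in Section 3 its linearization. We prove Theorem \ref{Uniqueness} in Section 4, and Theorems \ref{Count} and \ref{Diagram} in Sections 5 and 6.

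\section{The ordinary differential equation and its normal form}

From now on the hypotheses of Theorem \ref{Uniqueness} are in force. The letters $c,C$ denote positive constants independent of $\lambda$, $k$ and the solution, and $A\asymp B$ means $cB\leq A\leq CB$.

An $f$-invariant function is a function of the distance $s\in[0,D]$ to $M_1$. Its Laplacian is $u_{ss}+Hu_s$, where $H=V'/V$ and $V(s)$ is the volume of the level set (see \cite[Section 2]{BJP}). Since the level sets are tubes, $V(s)s^{-m_1}(D-s)^{-m_2}$ is smooth and positive on $[0,D]$. The Riccati equation gives $H'=-|\nabla^2s|^2-\mathrm{Ric}(\nabla s,\nabla s)<0$. In the variable $r=sT/D\in[0,T]$, Equation (\ref{equation}) becomes
\begin{equation}\label{ODE}
u''+hu'+F(u)=0,\qquad u'(0)=u'(T)=0,\qquad F(u)=\frac{u^q-u}{q-1},
\end{equation}
where, for a fixed smooth function $h_0$ on $[0,1]$,
\begin{equation}\label{h}
h(r)=\frac{m_1}{r}-\frac{m_2}{T-r}+\frac1T h_0\Big(\frac rT\Big),\qquad h'<0 .
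\end{equation}
By Theorem \ref{Known} we may assume $T\geq T(\lambda_0)$. Let $\rho=\min\{r,T-r\}$, so that $h^2+|h'|\leq C\rho^{-2}$. The only zero $r_*$ of $h$ is a fixed multiple of $T$. Let $w$ satisfy $w'=hw$ and $w\sim r^{m_1}$ as $r\to0$. Then
\begin{equation}\label{w}
\hat w:=w/w(r_*)\asymp(r/T)^{m_1}(1-r/T)^{m_2}.
\end{equation}
The reflection $r\mapsto T-r$ exchanges $m_1$ and $m_2$. We use it to apply statements about the end $r=0$ to the end $r=T$, and we write $m$ for the number $m_i$ at the end under consideration.

Let $G(u)=\int_1^uF$ and $E_*=G(0)$. The energy $E=\frac12u'^2+G(u)$ satisfies $E'=-hu'^2$. So it decreases on $[0,r_*]$ and increases on $[r_*,T]$.

As $T\to\infty$, the solution with $u(0)=a$, $u'(0)=0$ converges on bounded intervals to the solution $U_a$ of the same initial value problem with $h=m/r$. We will use the following theorem of Kwong \cite{Kwong}; see also \cite[Section 5]{Frank}. The case $m=0$ is elementary.

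\begin{theorem}\label{Kwong}
Let $0\leq m\leq m_1$ be an integer. There is a unique $a_*$ such that $Q=U_{a_*}$ is positive and tends to $0$. One has $a_*>1$ and $Q'<0$ on $(0,\infty)$. If $a>a_*$ then $U_a$ reaches zero, and if $0<a<a_*$ then $\inf U_a>0$. The solution of $\phi''+\frac mr\phi'+F'(Q)\phi=0$ with $\phi(0)=1$, $\phi'(0)=0$ has exactly one zero and tends to $-\infty$.
\end{theorem}

If $m\geq1$ and $0<a<a_*$, the energy of $U_a$ tends to $0$. Otherwise the translates of $U_a$ would approach a nonconstant periodic orbit, which contradicts $\int^\infty U_a'^2/r<\infty$.

By a {\it solution} we will mean a nonconstant positive solution of (\ref{ODE}). In Lemmas \ref{Bounds}, \ref{Adiabatic} and \ref{Delay} we also allow $u=U_a$ with $m\geq 1$, $a\in(0,a_*)$ and $a\neq1$. In that case $T=r_*=\infty$, $\rho=r$ and $w=r^m$.

The function $v=u-1$ satisfies $v''+hv'+\frac{F(u)}{u-1}v=0$, and the last coefficient is positive. So the critical points of $u$ are maxima where $u>1$ and minima where $u<1$. They divide $[0,T]$ into intervals of monotonicity, which we call {\it laps}. Each lap contains exactly one zero of $v$. Hence $\cS_k(\lambda)$ is the set of solutions with $k$ laps.

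\begin{lemma}\label{Bounds}
Every solution satisfies $u\leq C$ and $|u'|\leq Cu$. For $0<\epsilon<1$, the part of a lap where $u\geq\epsilon$ has length at most $C_\epsilon$. At most $C_R$ laps meet $\{\rho\leq R\}$.
\end{lemma}

\begin{proof}
Since $E$ is largest at an end, to bound $u$ it is enough to bound $a=u(0)$. If $a\to\infty$, then $a^{-1}u(a^{(1-q)/2}r)$ converges to a positive radial solution of $-\Delta U=U^q/(q-1)$ on $\re^{m+1}$. There is no such solution for $q<q_f$. Now $\Delta u/u$ is bounded in the metric $(T/D)^2g$, and these metrics have uniformly bounded geometry. The Harnack inequality and the interior gradient estimate give $|u'|\leq Cu$.

The function $y=\sqrt w\,v$ satisfies
$$y''+\Big(\frac{F(u)}{u-1}-\frac{h^2}4-\frac{h'}2\Big)y=0 .$$
Where $u\geq\epsilon$ and $\rho$ is large, the coefficient is at least $c_\epsilon>0$. As $v$ has only one zero in a lap, Sturm comparison gives the second statement. The identity $wv'=-\int_0^rwF(u)$ shows that $v$ has no zeros in $\{\rho\leq c\}$. Elsewhere the coefficient is bounded, so the zeros are uniformly separated. This gives the last statement.
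\end{proof}

We now introduce action-angle type coordinates for the equation without friction, on the region $\mathcal U=\{(u,u'):u>0,\ E<E_*\}$. The monotonicity of the period is known, see \cite{BDL}. We include a proof because we need the derivative to be nonzero.

\begin{lemma}\label{Twist}
There is a real analytic diffeomorphism $\zeta$ from $\mathcal U$ onto a disc in $\mathbb C$ such that
$$|\zeta|^2=2E,\qquad \zeta(u,-u')=\overline{\zeta(u,u')},\qquad \zeta=v-iv'+O(v^2+v'^2),$$
and which transforms $u''+F(u)=0$ into $\zeta'=i\Omega(|\zeta|^2)\zeta$. The function $\Omega$ is analytic, $\Omega(0)=1$, $\Omega'(0)=-q(q+3)/24$, and $\Omega'<0$ on $[0,2E_*)$.
\end{lemma}

\begin{proof}
Let $\sigma=\operatorname{sgn}(u-1)\sqrt{2G(u)}$, which is an analytic coordinate on $u>0$. Let $\ell(\sigma)=du/d\sigma$ and $\zeta_0=\sigma-iu'$. The equation reads $\zeta_0'=i\zeta_0/\ell(\Rea\zeta_0)$. Define
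$$\frac1{\Omega(|\zeta_0|^2)}=\frac1{2\pi}\int_0^{2\pi}\ell(\Rea e^{it}\zeta_0)\,dt,\qquad S(\zeta_0)=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,\ell(\Rea e^{it}\zeta_0)\,dt .$$
The angular derivative of $S$ is $\ell-1/\Omega$, and $S(\bar\zeta_0)=-S(\zeta_0)$. So $\zeta=\zeta_0e^{i\Omega S}$ has the stated properties. The expansion $\ell=1-\frac q3\sigma+\frac{q(q+3)}{12}\sigma^2+O(\sigma^3)$ gives $\Omega(0)$ and $\Omega'(0)$.

Let $u$ be the periodic solution with $u(0)=a<1$, $u'(0)=0$, and let $\tau(a)$ be its half period. The function $p=u'/u$ is positive on $(0,\tau)$ and satisfies
$$p''+p=(q-3)pp'+(q-1)p^3 .$$
The linearization of this equation is $\mathcal Ny=y''+y-(q-3)(py)'-3(q-1)p^2y$. For $y_0=pu^{(q-3)/3}$ one computes
$$\mathcal Ny_0=-\tfrac29\,q(q+3)\,p^2y_0<0\quad\text{on }(0,\tau).$$
The function $y=-\partial_ap$ satisfies $\mathcal Ny=0$, $y(0)=0$ and $y'(0)>0$. The Wronskian $u^{3-q}(y_0y'-y_0'y)$ vanishes at $0$ and increases strictly while $y>0$. Hence $y>0$ on $(0,\tau]$, and $\tau'(a)=y(\tau)/p'(\tau)<0$. Since $\tau=\pi/\Omega(2G(a))$ and $G'(a)<0$, we get $\Omega'<0$.
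\end{proof}

With friction, the equation becomes $\zeta'=i\Omega\zeta-\frac h2(\zeta-\bar\zeta)+hO(|\zeta|^2)$. To remove the term in $h\bar\zeta$ we put
$$z=\zeta-\tfrac i4h\bar\zeta .$$
Fix $E_1<E_*$; its value will be chosen in Section 3. If $R_0$ is large, then on $\{E\leq E_1,\ \rho\geq R_0\}$ this is a change of variables, $|z|^2\asymp E$, and
\begin{equation}\label{Normal}
z'=\Big(i\Omega(|z|^2)-\frac h2\Big)z+\mathcal R,\qquad \mathcal R=h\mathcal R_1+h^2\mathcal R_2+h'\mathcal R_3 .
\end{equation}
Here the $\mathcal R_i$ are fixed analytic functions of $(z,\bar z,h)$. They vanish at $z=0$, and $\mathcal R_1$ vanishes to second order. Therefore
\begin{equation}\label{Error}
|\mathcal R|/|z|+|D_z\mathcal R|\leq C\big(|h||z|+\rho^{-2}\big).
\end{equation}

\begin{lemma}\label{Adiabatic}
There is $\eta\in(0,E_1)$ such that, for every solution, $\sup wE\leq C\inf wE$ on the interval $\{E\leq\eta,\ \rho\geq R_0\}$.
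\end{lemma}

\begin{proof}
By (\ref{Normal}), $|(\log w|z|^2)'|\leq C|h||z|+C\rho^{-2}$. So it is enough to bound $\int|h||z|$. Choose $\eta$ so that $C|z|\leq1/2$. Let $r_1$ be the left endpoint of the interval. For $r\leq r_*$ we have $(\log|z|^2)'\leq-h/2+C\rho^{-2}$, hence $|z|\leq C(w(r_1)/w)^{1/4}$. Since $h=w'/w$, the integral of $h|z|$ over this part is bounded. The part $r\geq r_*$ follows by reflection.
\end{proof}

\section{The linearized equation}

Let $u$ be a solution with $k$ laps and let $L\phi=-\phi''-h\phi'-F'(u)\phi$. Differentiating (\ref{ODE}) gives $Lu'=h'u'$. Since $h'<0$, the quadratic form of $L$ is negative on the restriction of $u'$ to each lap. So the Morse index of $u$ is at least $k$.

A {\it block} is a union of consecutive laps. We call a block with $j$ laps {\it good} if $L$, with Neumann conditions on the block, has at most $j$ nonpositive eigenvalues. By Neumann bracketing, a union of adjacent good blocks is good. If $[0,T]$ is good, then $u$ is nondegenerate and has Morse index $k$.

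Given a block $[r_1,r_2]$, let $\phi$ solve $L\phi=0$ with $\phi(r_1)=v(r_1)$ and $\phi'(r_1)=0$. The {\it lag from $r_1$} is the continuous function
$$\psi=\arg\frac{v-iv'}{\phi-i\phi'},\qquad\psi(r_1)=0 .$$
The lag from $r_2$ is defined in the same way after reflection. We will use the following criterion: {\it the block is good if the sum of the two lags is positive at some point of it other than $0$ and $T$.}

To see this, consider the solutions of $L\phi=\nu\phi$ with Neumann data at $r_1$ and at $r_2$, and add the rotations of their Pr\"ufer angles up to that point. The sum increases with $\nu$, and equals $j\pi$ at the $(j+1)$-th eigenvalue. The total rotation of $v-iv'$ is also $j\pi$. So the hypothesis says that the sum is less than $j\pi$ at $\nu=0$, and the $(j+1)$-th eigenvalue is positive.

\begin{lemma}\label{Deep}
There is $\epsilon_0>0$ such that every lap on which $\min u\leq\epsilon_0$ is good.
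\end{lemma}

\begin{proof}
Take a sequence of laps with $\min u\to0$. Their lengths tend to infinity because $|u'|\leq Cu$. After a reflection we may assume that the maximum is at the left endpoint $r_1$. By Lemma \ref{Bounds}, $u<\epsilon$ on the part of the lap beyond $r_1+C_\epsilon$.

Pass to a subsequence. If $r_1\to\infty$, then $u(r_1+\cdot)$ converges to the function $Q$ of Theorem \ref{Kwong} with $m=0$. If $r_1$ is bounded, then $u$ converges to a positive $U_a$ which tends to zero, that is, to $Q$. In this case $r_1\to0$ because $Q'<0$. Then $r_1=0$ eventually, because $(wu')'<0$ near $0$.

In both cases Theorem \ref{Kwong} gives a fixed $R$ with the following properties, far enough along the sequence. First, $F'(u)<0$ on the lap beyond $r_1+R$. Second, the solution $\phi$ starting at $r_1$ has exactly one zero before $r_1+R$, and $\phi,\phi'<0$ at $r_1+R$. So its rotation up to that point is less than $\pi$. The solution starting at the other endpoint grows in absolute value up to $r_1+R$, so its rotation is negative. The sum of the lags is therefore positive.
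\end{proof}

We call a lap {\it deep} if $\min u\leq\epsilon_0$ on it, and {\it shallow} otherwise. By Lemma \ref{Bounds} we can take $\epsilon_0$ so small that every deep lap has length at least $2\pi$, and $u\leq1/2$ on at least half of it.

Shallow laps have bounded length. A lap is shallow exactly when $E<G(\epsilon_0)$ at its minimum point. The sublevel sets of $E$ are intervals, so the shallow laps are consecutive. We now fix $E_1\in(G(\epsilon_0),E_*)$. Since $|E'|\leq C/\rho$, we can enlarge $R_0$ so that $E\leq E_1$ on every shallow lap contained in $\{\rho\geq R_0\}$.

\medskip

To follow the lag through the shallow laps we use the normal form. Let $\dot\zeta$ and $\dot z$ be the variations of $\zeta$ and $z$ in the direction $(\phi,\phi')$. The angle $\arg(\zeta/\dot\zeta)$ depends only on $(u,u')$ and $\psi$. It extends continuously to the center $(1,0)$, with value $\psi$. Since $\mathcal U\times\re$ is simply connected, it has a continuous determination $\Phi(u,u',\psi)$ with $\Phi(1,0,\psi)=\psi$. This function is increasing in $\psi$. Also $\Phi(u,0,0)=0$, because $\zeta$ maps the axis $u'=0$ to the real axis. So {\it $\Phi$ and $\psi$ have the same sign at the critical points of $u$}.

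Let $\xi=\dot z/z$, and let $\Psi=-\arg\xi$ be the determination with $\Psi=\Phi+O(|h|)$. Note that $\Psi-\psi$ is small when $E$ and $h$ are small. From (\ref{Normal}) and (\ref{Error}),
\begin{equation}\label{xi}
\xi'=2i\,\Omega'(|z|^2)\,|z|^2\Rea\xi+O\big(|h||z|+\rho^{-2}\big)|\xi| .
\end{equation}

\begin{lemma}\label{Lag}
Let $R$ be large and $[r_1,r_2]\subset\{E\leq E_1,\ \rho\geq R\}$. If $\Psi(r_1)\geq-\pi/8$, then
$$\Psi(r_2)\geq\min\Big\{\frac\pi4,\ \Psi(r_1)+c\int_{r_1}^{r_2}E\,dr\Big\}-\frac CR .$$
\end{lemma}

\begin{proof}
By (\ref{xi}), $\Psi'=2|\Omega'||z|^2\cos^2\Psi+O(|h||z|+\rho^{-2})$. By Lemma \ref{Twist}, $|\Omega'|\geq c$. Young's inequality then gives
$$\Psi'\geq cE-C\rho^{-2}\qquad\text{whenever }|\Psi|\leq\pi/4 .$$
The integral of $\rho^{-2}$ is at most $2/R$, so $\Psi$ never reaches $-\pi/4$. Now integrate from the last point where $\Psi\geq\pi/4$, or from $r_1$ if there is no such point.
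\end{proof}

When $m=1$ we also need to know that $U_a$ enters the region $r\geq R$ with a favorable lag, whatever the value of $a$. The function $B$ in the next proof is of the type used by L. Erbe and M. Tang \cite{ET}, who introduced the quotient $G/F$ in Pohozaev identities.

\begin{lemma}\label{Planar}
Let $m=1$, $a\in(0,a_*)$ and $a\neq1$. The lag of $U_a$ from $0$ tends to $\pi/2$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $K=G/F$. It is smooth on $(0,\infty)$, with $K(1)=0$ and $K'(1)=1/2$. We claim that $K'>0$. The quotient $F'/F$ is strictly decreasing on $(0,1)$, where $|F|$ is strictly concave. It is also strictly decreasing on $(1,\infty)$, where it equals $1/u+(q-1)/(u-u^{2-q})$. Writing $F(u)=\int_1^u(F'/F)F$, we get $F^2>GF'$ for $u\neq1$. This proves the claim.

Let $u=U_a$, and define
$$P=\phi-i\phi',\qquad X_0=u'+iF(u),\qquad X_1=X_0+\frac{iu'}{r},\qquad X_2=X_0+\frac{2K(u)}r,$$
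$$W=r\Ima(X_1\bar P)=r(u'\phi'-u''\phi),\qquad B=r^2\Ima(X_2\bar P)=r^2(u'\phi'+F\phi)+2rK\phi' .$$
Using $(ru')'=-rF$, $(r\phi')'=-rF'\phi$ and $KF'=(1-K')F$, we obtain
\begin{equation}\label{WB}
W'=-\frac{u'\phi}r,\qquad B'=2rK'(u)\,(u'\phi'+F\phi).
\end{equation}

We first show that $W$ and $B$ are positive for large $r$. The segments from $X_0$ to $X_1$ and to $X_2$ avoid the origin. Let $\theta_j=\arg(X_j/P)$, with $\theta_1(0^+)=\pi/2$ and $\theta_2(0^+)=0$. By (\ref{WB}), $\theta_2>0$ for small $r$. Each $\theta_j$ satisfies a smooth first order equation on $(0,\infty)$.

If $P=tX_2$ with $t>0$, then $B'=4tK'G\geq0$. If $P=-tX_1$ with $t>0$, then $W'=tu'^2/r\geq0$. So $0$ is a subsolution of the equation for $\theta_2$, and $\pi$ is a supersolution of the equation for $\theta_1$. Hence $\theta_2>0$ and $\theta_1<\pi$ for all $r$.

We have $\theta_1-\theta_2=\arg(X_1/X_0)-\arg(X_2/X_0)$ with principal values, and this tends to $0$. It is positive for large $r$, because $\Ima(X_1\bar X_2)=\frac2r(E+Ku'/r)$. Thus for large $r$
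\begin{equation}\label{Signs}
0<\theta_2<\theta_1<\pi,\qquad W>0,\qquad B>0 .
\end{equation}
Moreover $X_0/(v-iv')$ stays in the upper half plane and tends to $i$. So $\psi=\theta_1-\pi/2+o(1)$, and $|\psi|\leq\pi/2+o(1)$.

We now study the behavior at infinity. By Lemma \ref{Adiabatic} and (\ref{Normal}), $rE$ has a limit $A>0$. Writing $\xi=\xi_1+i\xi_2$, Equation (\ref{xi}) becomes
$$\xi_1'=O(r^{-3/2})|\xi|,\qquad \xi_2'=-\omega(r)\xi_1+O(r^{-3/2})|\xi|,\qquad\omega(r)\asymp1/r .$$
Gronwall's inequality for $|\xi_1|+\epsilon|\xi_2|$, with $\epsilon$ small, gives $|\xi|=O(r^{1/4})$. Hence $\xi_1=l_1+O(r^{-1/4})$ for some $l_1$. Also
$$P=\xi\,(v-iv')\big(1+O(r^{-1/2})\big),\qquad X_1=i(v-iv')\big(1+O(r^{-1/2})\big).$$
So $W\to2Al_1$, and $l_1\geq0$. If $l_1>0$, then $\xi_2\to-\infty$ and $\psi\to\pi/2$, as claimed.

Suppose that $l_1=0$. Then $\xi_2$ has a limit $l_2$. If $l_2=0$, integration from infinity gives $\sup_{[r,\infty)}|\xi|\leq Cr^{-1/2}\sup_{[r,\infty)}|\xi|$, which is impossible. So $l_2\neq0$, and
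$$\phi=l_2u'+o(r^{-1/2}),\qquad\phi'=-l_2v+o(r^{-1/2}).$$
Since $W\to0$ and $E'=-u'^2/r$, (\ref{WB}) gives $W=l_2E+o(1/r)$. Therefore
$$rW\to Al_2,\qquad B=rW-ru'\phi+2rK\phi'\to Al_2-2Al_2=-Al_2 .$$
This contradicts (\ref{Signs}).
\end{proof}

\section{Global bifurcation diagrams}

In this section we prove Theorem \ref{Uniqueness}. We first relate the number of laps to the energy.

\begin{lemma}\label{Delay}
If $I$ is a block with $j$ laps, then
$$c\int_IE\,dr-C\leq|I|-j\pi\leq C\int_IE\,dr+C .$$
\end{lemma}

\begin{proof}
For a deep lap $I'$ we have $|I'|-\pi\asymp|I'|\asymp\int_{I'}E$. The shallow laps which meet $\{\rho<R_0\}$ have bounded number and length. The remaining laps of $I$ form a block on which (\ref{Normal}) holds. There $\arg\zeta$ increases by $\pi$ on each lap, and $\arg z-\arg\zeta$ is bounded. Finally
$$1-(\arg z)'=1-\Omega(|z|^2)+O(|h||z|+\rho^{-2}),$$
which lies between $cE-C\rho^{-2}$ and $CE+C\rho^{-2}$. Integrating and adding gives the result.
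\end{proof}

Taking $I=[0,T]$ proves statement B of Theorem \ref{Uniqueness}. Applying the lemma to solutions which converge to $(1,\lambda_k)$ gives $|T(\lambda_k)-k\pi|\leq C$.

Consider now a sequence of solutions with $T\to\infty$. By Lemma \ref{Bounds} and Theorem \ref{Kwong}, along a subsequence $u(0)\to a\in[0,a_*]$. We say that the end $r=0$ is {\it regular} if $0<a<a_*$, and {\it extreme} if $a\in\{0,a_*\}$. We use the same terms for the other end, and we always pass to a subsequence for which both ends have a type. At an extreme end the length of the first lap tends to infinity, and $\liminf E\geq E_*$ at every fixed distance from the end. In particular $\int_0^TE\to\infty$.

\begin{lemma}\label{Regular}
Suppose that one of the ends is regular. If $m_1\geq2$, then $T-k\pi=O(T^\gamma)$ along the sequence. If $m_1=m_2$, then the other end is regular too.
\end{lemma}

\begin{proof}
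Let $I$ be the interval in Lemma \ref{Adiabatic}. The energy of $U_a$ tends to zero, so $I$ contains $r_*$ and a point at a fixed distance from the regular end. By (\ref{w}) and Lemma \ref{Adiabatic}, $\hat wE=O(T^{-m_2})$ on $I$.

At an endpoint of $I$ either $E=\eta$ or $\rho=R_0$. In both cases $\hat w=O(T^{-m_2})$ there. Outside $I$ the function $\hat w$ is smaller still, and $E\leq C$. Hence
$$E=O\big(\min\{1,T^{-m_2}/\hat w\}\big)\quad\text{on }[0,T].$$
This says that $E=O(\min\{1,(T^\gamma/r)^{m_1}\})$ on $[0,r_*]$, and that $E=O(\min\{1,(T-r)^{-m_2}\})$ on $[r_*,T]$.

If $m_1\geq2$ we get $\int E=O(T^\gamma)$, since a logarithm appears only when $m_2=1$, and then $\gamma>0$. Lemma \ref{Delay} gives the first statement. If $m_1=m_2$ we get $E=O(\rho^{-m_1})$, which excludes extreme ends.
\end{proof}

If $m_1=m_2=1$ and both ends are regular, Lemma \ref{Adiabatic} gives, for each fixed large $R$,
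\begin{equation}\label{Log}
E\asymp\frac{R\,E(R)}\rho\quad\text{on }[R,T-R].
\end{equation}

\begin{proof}[Proof of Theorem \ref{Uniqueness}.A]
We first show that $[0,T]$ is good for every solution with $T-k\pi\geq CT^\gamma$, if $C$ is large. Otherwise there is a sequence of solutions for which $[0,T]$ is not good and $(T-k\pi)/T^\gamma\to\infty$. By Lemma \ref{Regular}, either both ends are extreme, or $m_1=m_2=1$ and both ends are regular.

Suppose that both ends are extreme. By Lemma \ref{Deep} it is enough to show that the block $[r_1,r_2]$ of shallow laps, if there is one, is good. The first and last laps are long, hence deep. So $[r_1,r_2]\subset\{\rho\geq R\}$ with $R\to\infty$.

The point $r_1$ is the maximum point of a deep lap, so it is at bounded distance from a point where $u=1/2$. As $|E'|\leq C/\rho$, we get $E\geq\frac12G(1/2)$ on the first shallow lap. The length of this lap is bounded below, since $u(r_1)-1\geq c$ and $|u'|\leq C$. Thus $\int_{r_1}^{r_2}E\geq c$. For the lag from $r_1$ we have $\Psi(r_1)=O(1/R)$. Lemma \ref{Lag} shows that $\Psi(r_2)$ is bounded below by a positive constant. So $\Phi>0$ at $r_2$, and therefore $\psi(r_2)>0$. The block is good, which is a contradiction.

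Suppose now that $m_1=m_2=1$ and both ends are regular. By Lemma \ref{Delay}, $\int_0^TE\to\infty$. By (\ref{Log}), both $\int_R^{r_*}E$ and $\int_{r_*}^{T-R}E$ tend to infinity for each fixed large $R$. Consider the lag from $0$. If $u(0)\to a\neq1$, then $\psi(R)$ converges to the lag of $U_a$, which is positive for large $R$ by Lemma \ref{Planar}. If $u(0)\to1$, then $v/v(0)$ and $\phi/v(0)$ both converge to the Bessel function $J_0$, so $\psi(R)\to0$.

In both cases $\Psi(R)\geq-\pi/8$ eventually, if $R$ is large. Lemma \ref{Lag} gives $\Psi(r_*)\geq\pi/8$. Since $E(r_*)\to0$, we get $\psi(r_*)>0$. The same holds for the lag from $T$. So $[0,T]$ is good, which is again a contradiction.

We have shown that in the range of statement A all the elements of $\cS_k(\lambda)$ are nondegenerate and have Morse index $k$. Enlarging $C$, we also have $\lambda>\lambda_k$ in this range.

It remains to count them. The positive solutions are the nonzero fixed points of the compact map $u\mapsto(\lambda-\Delta_g)^{-1}(\lambda u_+^q)$ on $f$-invariant $C^1$ functions. By Lemma \ref{Bounds} they form a compact set when $\lambda$ ranges in a compact interval of $(0,\infty)$. The number of laps and the sign of $v(0)$ are locally constant on nonconstant solutions. If solutions with $k$ laps converge to $1$, then $v/v(0)$ converges to an eigenfunction with $k$ zeros, so $\lambda\to\lambda_k$.

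It follows that the total Leray-Schauder index $d_k(\lambda)$ of $\cS_k(\lambda)$ is constant on each side of $\lambda_k$. It is zero on the left, by Theorem \ref{Known}. The total index of $\cS_k(\lambda)\cup\{1\}$ does not change at $\lambda_k$, while the index of the constant solution changes from $(-1)^k$ to $(-1)^{k+1}$. So $d_k(\lambda)=2(-1)^k$ for $\lambda>\lambda_k$. In our range every solution contributes $(-1)^k$, and so $\#\cS_k(\lambda)=2$.

Finally we use Dancer's theorem \cite[Theorem 2]{Dancer}. It says that the two halves of the continuum which bifurcates from a simple eigenvalue are both unbounded, or meet away from the bifurcation point. Here they lie in $\cS_k^+$ and $\cS_k^-$, so they do not meet. By compactness each of them reaches every $\lambda>\lambda_k$. So each contains one of our two solutions.
\end{proof}

\section{The number of solutions}

From now on $m_1=m_2=m$. We shoot from both ends towards $r_*$. Let $\Gamma_1(a)=(u,u')(r_*)$ for the solution of the initial value problem $u(0)=a$, $u'(0)=0$. It is defined when $u$ stays positive on $[0,r_*]$. Define $\Gamma_2(b)$ in the same way from $u(T)=b$, $u'(T)=0$. These are analytic immersions which depend smoothly on $T$. Positive solutions of (\ref{ODE}) correspond to pairs with $\Gamma_1(a)=\Gamma_2(b)$, and degenerate solutions correspond to tangencies.

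Let $Z_1(a)$ be the value at $r_*$ of
$$y=\sqrt w\,e^{-ir}z ,$$
and let $Z_2(b)$ be the same quantity for the reflected equation. At $r_*$ we have $z=\zeta$, and the reflection conjugates $\zeta$. So for points of $\mathcal U$ the condition $\Gamma_1(a)=\Gamma_2(b)$ reads
\begin{equation}\label{Match}
e^{iT}Z_1(a)=\kappa\,\overline{Z_2(b)} .
\end{equation}
Here $\kappa^2$ is the ratio of the two normalized weights at $r_*$. It does not depend on $T$, and it equals $1$ on the round sphere. By (\ref{Normal}),
\begin{equation}\label{y}
y'=i\big(\Omega(y\bar y/w)-1\big)y+\sqrt w\,e^{-ir}\mathcal R .
\end{equation}
We will also take $a$ complex. Then $\bar y$ is replaced by its holomorphic extension $\tilde y$, which satisfies the conjugate equation. We write $\|y\|=|y|+|\tilde y|$. The estimate (\ref{Error}) remains valid, with $\|y\|/\sqrt w$ in place of $|z|$, as long as this quantity is small.

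\begin{lemma}\label{Scattering}
Let $m\geq2$. As $T\to\infty$, both $Z_1$ and $Z_2$ converge in $C^\infty_{loc}(0,a_*)$ to an analytic immersion $Z$ which vanishes only at $a=1$. On $(0,1)\cup(1,a_*)$ the function $Z$ has a continuous argument which is bounded above, and which tends to $-\infty$ as $a\to0$ and as $a\to a_*$.
\end{lemma}

\begin{proof}
Fix $a_0\in(0,a_*)$. By Lemma \ref{Adiabatic} there is $A\geq1$ such that $\|y\|\leq A$ along $U_{a_0}$ for large $r$. Since $w\asymp r^m$ on $[0,r_*]$ and $m\geq2$, Equation (\ref{y}) gives
\begin{equation}\label{Integrable}
\|y'\|\leq CA^2r^{-2}\|y\|\qquad\text{while }\|y\|\leq4A\text{ and $r$ is large.}
\end{equation}
Fix $R$ much larger than $CA^2$. For $T$ large and $a$ in a small complex neighborhood of $a_0$, we have $\|y(R)\|\leq2A$. So $\|y\|\leq4A$ up to $r_*$, and $Z_1(a)=y(r)+O(1/r)$ for all $r\in[R,r_*]$. For fixed $r$, the value $y(r)$ converges as $T\to\infty$. Hence $Z_1$ converges uniformly on this neighborhood to a holomorphic function $Z$, which is the limit at infinity of $y$ along $U_a$. The same applies to $Z_2$.

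By (\ref{Integrable}), $Z(a)\neq0$ for real $a\neq1$. The derivative $\partial_ay$ satisfies an inequality of the same form, so $Z'(a)\neq0$.

Let $r_j$ be the $j$-th positive critical point of $U_a$. By (\ref{Integrable}), $j\pi-r_j$ converges locally uniformly in $a\neq1$ to an argument of $Z(a)/(a-1)$. By Lemma \ref{Delay} the limit is at most $C-c\int_0^\infty E$. By Fatou's lemma this integral tends to infinity as $a\to0$ or $a\to a_*$.
\end{proof}

We will use the following elementary fact. Suppose that two sequences of plane curves converge in $C^\infty_{loc}$ to analytic immersions. Suppose also that their number of intersections is unbounded in every neighborhood of a pair of parameters $(a,b)$. Then the limit curves {\it overlap} at $(a,b)$, meaning that their germs have the same image. Indeed, write the second curve as a graph. The intersections are then the zeros of functions of one variable which converge smoothly to an analytic function. By Rolle's theorem this function vanishes to infinite order, so it is zero.

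By analyticity, the set of pairs at which two analytic immersions overlap is closed. It is locally the graph of a strictly monotone function.

\begin{proof}[Proof of Theorem \ref{Count}]
Suppose that $\#\cS_k(\lambda)\to\infty$ along a sequence of pairs $(k,\lambda)$; we allow these sets to be infinite. By Theorem \ref{Uniqueness}, $T-k\pi$ is bounded.

Assume first that $T$ has a finite limit along a subsequence. By compactness of the set of positive solutions, the limit curves $\Gamma_1$ and $\Gamma_2$ overlap at some pair. For the same reason the set of all such pairs is compact. But it is locally a graph over $a$, so $a$ has no maximum on it. This is a contradiction.

So $T\to\infty$ and $k\to\infty$. If $m=1$ this contradicts Theorem \ref{Diagram}, whose proof in the next section does not use Theorem \ref{Count}. Let $m\geq2$, and assume that $e^{iT}\to e^{i\tau}$. By Lemma \ref{Delay}, $\int_0^TE$ is bounded, so there are no extreme ends. Hence the pairs $(u(0),u(T))$ eventually stay in a compact subset of $(0,a_*)^2$. By (\ref{Match}) and Lemma \ref{Scattering}, the curves $e^{i\tau}Z$ and $\kappa\bar Z$ overlap at some pair.

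Follow a component of the overlap set in the direction of increasing $a$. Both $a$ and $b$ are strictly monotone along it. Since the set is closed, $(a,b)$ tends to the boundary of $(0,a_*)^2$. Eventually $a,b\neq1$, and $\arg Z(a)+\arg Z(b)$ is continuous and congruent to $-\tau$ modulo $2\pi$. So it is constant. But by Lemma \ref{Scattering} it tends to $-\infty$.

This contradiction shows that $\#\cS_k(\lambda)$ is bounded. The other statements now follow from Theorem \ref{Uniqueness} and from $T(\lambda_k)=k\pi+O(1)$.
\end{proof}

\section{Degenerate solutions}

In this section $m_1=m_2=1$ and we prove Theorem \ref{Diagram}. Now the first term in (\ref{y}) is not integrable, and this forces the solutions with $T-k\pi$ bounded to be close to $1$. We set
$$T=k\pi+\frac\pi2+\tau,\qquad\varepsilon=(\log k)^{-1/2},\qquad A_0=\sqrt{2/\pi}\,e^{-i\pi/4},\qquad\nu=\frac{q(q+3)}{12\pi}.$$

\begin{lemma}\label{Spiral}
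As $k\to\infty$, for $j=1,2$,
$$\varepsilon^{-1}Z_j(1+\varepsilon\alpha)\to A_0\,\alpha\,e^{-i\nu\alpha^2},\qquad\partial_\tau\big(\varepsilon^{-1}Z_j(1+\varepsilon\alpha)\big)\to0,$$
uniformly for bounded $\alpha\in\mathbb C$ and bounded $\tau\in\re$.
\end{lemma}

\begin{proof}
Let $Y=y/\varepsilon$ and $\tilde Y=\tilde y/\varepsilon$, and fix a large $R$. On $[0,R]$ we have $v/\varepsilon\to\alpha J_0$. By the asymptotics of $J_0$, the limit of $(Y,\tilde Y)(R)$ tends to $(A_0\alpha,\bar A_0\alpha)$ as $R\to\infty$. For $r\geq R$, and while $\|y\|\leq1$, Equation (\ref{y}) gives
$$Y'=i\Omega'(0)\frac{\varepsilon^2}{w}Y^2\tilde Y+O(r^{-3/2})\|Y\|,\qquad \tilde Y'=-i\Omega'(0)\frac{\varepsilon^2}{w}\tilde Y^2Y+O(r^{-3/2})\|Y\| .$$
Since $1/w=1/r+O(1/T)$, we have $\varepsilon^2\int_R^{r_*}dr/w\to1$. Without the error terms $Y\tilde Y$ is constant and
$$Y(r)=Y(R)\exp\Big(i\Omega'(0)\,Y\tilde Y\,\varepsilon^2\int_R^r\frac{dr}w\Big).$$
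By Gronwall's inequality the true solution stays within $O(R^{-1/2})$ of this one up to $r_*$. Let $k\to\infty$ and then $R\to\infty$. This gives the first limit, because $\Omega'(0)|A_0|^2=-\nu$.

By (\ref{h}), on $[0,r_*]$ the derivatives of $h$ and $h'$ with respect to $T$ are $O(T^{-2})$, and that of $\log w$ is $O(rT^{-2})$. So $\partial_T(Y,\tilde Y)$ solves a linear system whose coefficients have bounded integral, and whose source term and initial value at $R$ are $O(T^{-2})$. Hence it is $O(1/T)$. The motion of $r_*$ contributes a fixed multiple of $Y'(r_*)=O(1/T)$. This gives the second limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Diagram}]
By Theorem \ref{Uniqueness} there is $\tau_0>0$ such that $\cS_k(\lambda)$ is empty for $\tau\leq-\tau_0$, and consists of two nondegenerate solutions for $\tau\geq\tau_0$. These two solutions depend smoothly on $\lambda$. It remains to study the range $|\tau|\leq\tau_0+1$.

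Take any sequence of solutions in this range with $k\to\infty$. By Lemma \ref{Delay}, $\int_0^TE$ is bounded, so along a subsequence both ends are regular. By (\ref{Log}), $E(R)=O(\varepsilon^2)$ for a fixed large $R$. So $u(0)\to1$, and then $E(R)$ is comparable to $v(0)^2$. The same holds at the other end. It follows that for large $k$ all the solutions in this range satisfy
$$u(0)=1+\varepsilon\alpha,\qquad u(T)=1+\varepsilon\beta,$$
with $\alpha$ and $\beta$ in a fixed bounded interval.

For real $\alpha$ write $\varepsilon^{-1}Z_j(1+\varepsilon\alpha)=\alpha A_je^{i\chi_j}$, where $A_j>0$ and $\chi_j$ are real functions of $(\alpha,\tau)$. By Lemma \ref{Spiral} and Cauchy's estimates,
$$A_j\to|A_0|,\qquad\chi_j\to-\frac\pi4-\nu\alpha^2 .$$
The convergence is locally uniform, with all derivatives in $\alpha$ and one derivative in $\tau$. The rotation of $J_0-iJ_0'$ on $[0,r]$ is $r-\pi/4+o(1)$. So the proof of the lemma also shows that the rotation of $\zeta$ on $[0,r_*]$ is $r_*+\chi_1$, for this determination of $\chi_1$. By (\ref{Match}), the solutions with $k$ laps are given by $\alpha\neq0$ and
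$$\alpha A_1(\alpha,\tau)=(-1)^k\kappa\,\beta A_2(\beta,\tau),\qquad T+\chi_1(\alpha,\tau)+\chi_2(\beta,\tau)=k\pi .$$

For large $k$ the first equation determines $\beta=(-1)^k\alpha/\kappa+o(1)$. The second one then becomes $\Theta_k(\alpha,\tau)=0$, where
$$\Theta_k(\alpha,\tau)\to\tau-\nu_1\alpha^2,\qquad\nu_1=(1+\kappa^{-2})\nu ,$$
together with the derivatives $\partial_\tau$, $\partial_\alpha$ and $\partial_\alpha^2$. So the zero set of $\Theta_k$ is a smooth graph $\tau=\tau_k(\alpha)$, and $\tau_k\to\nu_1\alpha^2$. The point $\alpha=0$ is the bifurcation point $(1,\lambda_k)$.

At any critical point of $\tau_k$ we have $\tau_k''=-\partial_\alpha^2\Theta_k/\partial_\tau\Theta_k>0$. So there is exactly one critical point, it is a nondegenerate minimum, and $\tau_k(0)-\min\tau_k\to0$. For $\alpha\neq0$, the curves $\Gamma_1$ and $\Gamma_2$ are tangent exactly when $\partial_\alpha\Theta_k=0$, that is, when $\tau_k'(\alpha)=0$. The two arms of the graph join the two families of solutions with $\tau\geq\tau_0$. This proves the first part of the theorem.

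Now let $M=\Sp^2$, so that $\kappa=1$ and $\nu_1=2\nu$. Let $P_k$ be the Legendre polynomial, with $P_k(1)=1$. It is shown in the proof of \cite[Theorem 3.2]{BP} that along the branch $u=1+sP_k+o(s)$,
$$\frac{d\lambda}{ds}(0)=-\frac{q\lambda_k}2\,\frac{\int_{-1}^1P_k^3}{\int_{-1}^1P_k^2}.$$
For odd $k$ this vanishes. So the critical point is $\alpha=0$, and $\lambda_k^*=\lambda_k$. For even $k$ we use $\int_{-1}^1P_k^2=2/(2k+1)$ and the classical linearization formula (see \cite[Lecture 5]{Askey}), which gives
$$\int_{-1}^1P_k^3=\frac{2\,(k!)^3}{(3k+1)!}\,\frac{((3k/2)!)^2}{((k/2)!)^6}\sim\frac4{\sqrt3\,\pi k^2}.$$
Since $T=\pi\sqrt{(q-1)\lambda}$, we obtain $\tau_k'(0)\sim-q\varepsilon/\sqrt3$.

The function $\Theta_k(\cdot,\tau_k(0))$ vanishes at $0$. Its slope there is $-(1+o(1))\tau_k'(0)$, and its second derivative is $-4\nu+o(1)$. So its maximum is asymptotic to $\tau_k'(0)^2/(8\nu)$. As $\partial_\tau\Theta_k\to1$, we conclude that
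$$T(\lambda_k)-T(\lambda_k^*)\sim\frac{\tau_k'(0)^2}{8\nu}\sim\frac{\pi q}{2(q+3)\log k}.$$
Multiplying by $d\lambda/dT\sim2k/(\pi(q-1))$ gives (\ref{Width}).
\end{proof}

\end{document}
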